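# Real character degree sums of finite general linear and unitary groups from one bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Vinroot found product formulas for the generating functions of the real character degree sums of $GL(n,q)$ and $U(n,q)$. We give one short proof for both groups and all $q$. The RSK correspondence turns the sum over real characters into a sum over arrays of multisets whose entries on and above the diagonal are independent. Each entry contributes one rational factor to the product.

## 1. Introduction

Let $q$ be a prime power. Let $G_n=GL(n,q)$ if $\epsilon=1$, and $G_n=U(n,q)$ if $\epsilon=-1$. Let $e=1$ for even $q$ and $e=2$ for odd $q$, and put

$$Q=\epsilon q,\qquad t=1/Q,\qquad D_n=\epsilon^n\prod_{i=1}^n(q^i-\epsilon^i).$$

Let $R_n$ be the sum of the degrees of the real-valued irreducible characters of $G_n$, with $R_0=1$.

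**Theorem** (Fulman–Vinroot [FV, Theorems 3.2 and 4.1]). *For every prime power $q$ and both signs $\epsilon$,*

$$A(u):=\sum_{n\ge0}\frac{R_n}{D_n}u^n=\prod_{i\ge1}\frac{(1+ut^i)^e}{1-\epsilon u^2t^i}\ \prod_{1\le i<j}\left(\frac{1-u^2t^{i+j}}{1-\epsilon u^2t^{i+j}}\right)^{e}.\tag{1}$$

For $GL(n,q)$ the second product is $1$. For $U(n,q)$, the formula in [FV] is (1) before a telescoping cancellation; it appears as (7) below.

**Previous proofs.** Fulman and Vinroot treat the two groups by separate calculations. They divide irreducible polynomials into self-dual ones and dual pairs, and apply three Schur function summation identities. This gives triple infinite products whose exponents count the polynomials of each kind and degree. They evaluate these products by regrouping them and applying identities of Fulman, Neumann and Praeger [FNP], together with unitary analogues that they first derive. To our knowledge, this is the only previous proof of the full theorem.

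For $GL(n,q)$ alone there is another route. Every real-valued irreducible character has Frobenius–Schur indicator $1$, by Ohmori [O] for odd $q$ and Zelevinsky [Z, Proposition 12.6] in general. Hence $R_n$ is the number of solutions of $g^2=1$. Fulman, Guralnick and Stanton [FGS, Theorems 2.7 and 2.8] simplified the $q$-series evaluation of that number. This route assumes the indicator theorem, which is false for $U(n,q)$.

**What is new.** The new contribution is the proof in Section 3. It starts from the same classical description of the characters as [FV], and replaces both of their calculations by one bijection and two elementary counts. Self-dual irreducible polynomials and dual pairs are never counted, so no product identities for their numbers are needed. We use no result of [FV], [FNP] or [FGS], and no information about indicators. In Section 4, the indicator theorem for $GL(n,q)$ follows by counting matrices according to rank.

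The tools are standard. RSK is the bijective form of the Cauchy and Littlewood identities, and Thiem [T] applied it to matrices of polynomials, one irreducible factor at a time, in his work on unipotent Hecke algebras. The orbit count and the final telescoping follow the pattern of Macdonald's computation of the sum of all character degrees [M, IV.6, Example 5]. Our observation is that *reality of a character is exactly the equal-shape condition in RSK*.

## 2. Three standard facts

For a partition $\mu$, let $\mu'$ be its conjugate, let $H(\mu)$ be its multiset of hook lengths, and put $b(\mu)=\sum_k(k-1)\mu_k$. All tableaux are semistandard with positive integer entries. We write $x^T$ for the product of $x_i$ over the entries $i$ of $T$.

Let $X=\overline{\mathbb F}_q^{\times}$. The subset $\{1,-1\}$ has $e$ elements. An *orbit* means an orbit of $a\mapsto a^Q$ on $X$. Call a family $(Y_a)_{a\in X}$ of partitions, tableaux, matrices or nonnegative integers *stable* if $Y_{a^Q}=Y_a$ for all $a$, and all but finitely many $Y_a$ are empty or zero. A multiset in $X$ is stable if its family of multiplicities is stable.

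**(A) Characters.** The irreducible characters $\chi_\lambda$ of $G_n$ are indexed by the stable families of partitions $\lambda=(\lambda_a)$ with $\sum_a|\lambda_a|=n$. Writing $\lambda_O$ for the common value on an orbit $O$, we have

$$\chi_\lambda(1)=\prod_{i=1}^n(q^i-\epsilon^i)\ \prod_O\frac{q^{|O|\,b(\lambda_O')}}{\prod_{h\in H(\lambda_O)}\bigl(q^{|O|h}-\epsilon^{|O|h}\bigr)}.$$

The character $\chi_\lambda$ is real-valued if and only if $\lambda_a=\lambda_{a^{-1}}$ for all $a$.

See [M, IV.6] and [TV, Theorem 5.1] for the indexing and degrees, and [GV, Lemma 3.1] for reality. As usual, we identify $X$ with the direct limit of the character groups of the groups $\{a:a^{Q^k}=a\}$. Any group isomorphism will do, since it commutes with powers and inversion.

**(B) The hook formula** [M, I.1, Example 2 and I.3, Example 2]. For $|y|<1$ and $x_i=y^i$,

$$\sum_{T\text{ of shape }\mu}x^T=\frac{y^{|\mu|+b(\mu)}}{\prod_{h\in H(\mu)}(1-y^h)}.$$

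Also $\sum_{h\in H(\mu)}h=|\mu|+b(\mu)+b(\mu')$.

**(C) RSK** [K, Theorems 2–4]. There is a bijection $M\mapsto(T,T')$ from finitely supported matrices $(M(i,j))_{i,j\ge1}$ of nonnegative integers to pairs of tableaux of equal shape, with these properties:

1. $x^T=\prod_{i,j}x_i^{M(i,j)}$.
2. The transpose $M^{\top}$ maps to $(T',T)$.
3. If $M$ is symmetric and $T$ has shape $\mu$, then $\sum_{i<j}M(i,j)=\mu_2+\mu_4+\cdots\equiv b(\mu)\pmod 2$.

Property 3 restates the fact that the trace of $M$ is the number of odd columns of $\mu$. For completeness, the appendix recalls a short proof of (C).

## 3. Proof of the theorem

Fix $|u|<1$ and put $x_i=ut^i$.

**Step 1: degrees are sums over tableaux.** Taking $y=t^d$ in (B) gives

$$\sum_{T\text{ of shape }\mu}(x^T)^d=(\epsilon u)^{d|\mu|}\,\epsilon^{d\,b(\mu)}\,\frac{q^{d\,b(\mu')}}{\prod_{h\in H(\mu)}(q^{dh}-\epsilon^{dh})}.$$

Multiply this over all orbits $O$, with $d=|O|$ and $\mu=\lambda_O$. Choosing one tableau for each orbit is the same as choosing a stable family of tableaux. Summing over the real characters and using (A), we obtain

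$$A(u)=\sum_{(T_a)}\ \prod_{a\in X}\epsilon^{b(\lambda_a)}x^{T_a}.\tag{2}$$

Here $(T_a)$ runs over the stable families of tableaux whose shapes $\lambda_a$ satisfy $\lambda_a=\lambda_{a^{-1}}$.

**Step 2: the bijection.** Since $T_a$ and $T_{a^{-1}}$ have equal shape, the pair $(T_a,T_{a^{-1}})$ corresponds under RSK to a matrix $M_a$. The family $(M_a)$ is stable, and $M_{a^{-1}}=M_a^\top$ by (C2). Conversely, given such a family of matrices, let $T_a$ be the first tableau of $M_a$. By (C2), the second is $T_{a^{-1}}$.

Let $S_{ij}$ be the multiset that contains each $a\in X$ exactly $M_a(i,j)$ times. The families in (2) now correspond bijectively to the arrays $(S_{ij})$ of stable multisets, almost all empty, such that

$$S_{ji}=S_{ij}^{-1},$$

where inversion is elementwise. By (C1),

$$\prod_a x^{T_a}=\prod_i x_i^{|S_{ii}|}\prod_{i<j}(x_ix_j)^{|S_{ij}|}.$$

The signs in (2) at $a$ and $a^{-1}$ cancel unless $a=\pm1$, and in that case $M_a$ is symmetric. By (C3), the total sign is therefore $\prod_{i<j}\epsilon^{m(S_{ij})}$, where $m(S)$ counts with multiplicity the elements of $S$ that lie in $\{1,-1\}$.

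The entries $S_{ij}$ with $i\le j$ can be chosen independently, and they determine the others. Hence

$$A(u)=\prod_i B(x_i)\prod_{i<j}C(x_ix_j),\tag{3}$$

where

$$B(w)=\sum_{S\text{ stable},\ S=S^{-1}}w^{|S|},\qquad C(w)=\sum_{S\text{ stable}}\epsilon^{m(S)}w^{|S|}.$$

**Step 3: a diagonal entry.** A finite multiset $S=S^{-1}$ splits uniquely into a subset of $\{1,-1\}$ and a multiset of pairs $\{a,a^{-1}\}$, where $\{1,1\}$ and $\{-1,-1\}$ are allowed as pairs. It is stable exactly when its multiset of pairs is invariant under $q$th powers.

The map $\{a,a^{-1}\}\mapsto a+a^{-1}$ commutes with $q$th powers. It is a bijection from pairs onto $\overline{\mathbb F}_q$, whose inverse sends $c$ to the roots of $z^2-cz+1$. So the invariant multisets of $k$ pairs correspond to the root multisets of the $q^k$ monic polynomials of degree $k$ over $\mathbb F_q$. Thus

$$B(w)=\frac{(1+w)^e}{1-qw^2}.\tag{4}$$

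**Step 4: an off-diagonal entry.** A stable multiset is a finite multiset of orbits. The orbits of size dividing $k$ together make up the $|Q^k-1|=q^k-\epsilon^k$ solutions of $a^{Q^k}=a$. Therefore

$$\sum_{S\text{ stable}}w^{|S|}=\prod_O\frac1{1-w^{|O|}}=\exp\sum_{k\ge1}(q^k-\epsilon^k)\frac{w^k}{k}=\frac{1-\epsilon w}{1-qw}.\tag{5}$$

Inserting the sign $\epsilon^{m(S)}$ replaces $w$ by $\epsilon w$ in the factors of the $e$ one-point orbits in $\{1,-1\}$. Thus

$$C(w)=\frac{1-\epsilon w}{1-qw}\left(\frac{1-w}{1-\epsilon w}\right)^e.\tag{6}$$

The series (4) and (5) have nonnegative coefficients and converge for $|w|<1/q$. Since $|x_i|<q^{-i}$, the sum over arrays converges absolutely. This justifies the rearrangements in (2) and (3).

**Conclusion.** Substituting (4) and (6) into (3), and using $qt=\epsilon$, gives

$$A(u)=\prod_i\frac{(1+ut^i)^e}{1-\epsilon u^2t^{2i-1}}\ \prod_{i<j}\frac{1-\epsilon u^2t^{i+j}}{1-\epsilon u^2t^{i+j-1}}\left(\frac{1-u^2t^{i+j}}{1-\epsilon u^2t^{i+j}}\right)^e.\tag{7}$$

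For $\epsilon=-1$, this is the formula of [FV, Theorem 4.1]. For fixed $i$, the first fraction in the double product telescopes over $j>i$ to $1/(1-\epsilon u^2t^{2i})$. This proves (1). $\square$

As a check, (1) gives $R_2=q^2$ for $U(2,q)$ with $q$ even, and $R_2=q^2+q$ with $q$ odd. For $U(3,q)$ with $q$ even it gives $R_3=q^4-q^3+2q^2-q$. These values agree with the examples in [FV].

## 4. Consequences

We now recover the results of [FV] on indicators. Let $I_n$ be the number of $g\in G_n$ with $g^2=1$, and put

$$\psi_n=\prod_{i=1}^n(Q^i-1)=\epsilon^{\binom n2}D_n.$$

**Proposition** (compare [FV, FGS]). *We have*

$$\sum_{n\ge0}\frac{I_n}{\psi_n}u^n=J(u):=\prod_{i\ge1}\frac{(1+ut^i)^e}{1-u^2t^i}.$$

*Proof.* The products $E(v)=\prod_{i\ge1}(1+vt^i)$ and $F(v)=\prod_{i\ge1}(1-vt^i)^{-1}$ satisfy $E(Qv)=(1+v)E(v)$ and $(1-v)F(Qv)=F(v)$. Comparing coefficients gives Euler's expansions

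$$E(v)=\sum_{k\ge0}\frac{v^k}{\psi_k},\qquad F(v)=\sum_{k\ge0}\frac{Q^{\binom k2}v^k}{\psi_k}.$$

We must show that $I_n/\psi_n=[u^n]\,E(u)^eF(u^2)$. First let $\epsilon=1$. Recall that $|GL(k,q)|=q^{\binom k2}\psi_k$, and that $\mathbb F_q^n$ has $\psi_n/(\psi_k\psi_{n-k})$ subspaces of dimension $k$.

If $q$ is even, then $g^2=1$ means $g=1+N$ with $N^2=0$. Such an $N$ of rank $k$ is given by a flag $\operatorname{im}N\subseteq\ker N$ and an isomorphism $\mathbb F_q^n/\ker N\to\operatorname{im}N$. Hence

$$I_n=\sum_k\frac{\psi_n}{\psi_k\psi_{n-2k}\psi_k}\,q^{\binom k2}\psi_k=\psi_n\,[u^n]\,E(u)F(u^2).$$

If $q$ is odd, then $g$ is given by its fixed space and a complement, so $I_n=\sum_{r+s=n}q^{rs}\psi_n/(\psi_r\psi_s)$. Count the $q^{rs}$ linear maps $\mathbb F_q^r\to\mathbb F_q^s$ by rank $k$, choosing the kernel, the image and the induced isomorphism. This gives

$$\frac{q^{rs}}{\psi_r\psi_s}=\sum_k\frac{q^{\binom k2}}{\psi_k\,\psi_{r-k}\,\psi_{s-k}}.$$

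Summing over $r+s=n$ gives $I_n=\psi_n[u^n]\,E(u)^2F(u^2)$.

Now let $\epsilon=-1$. By Wall [Wl], the classes of solutions of $g^2=1$ in $U(n,q)$ are indexed by the same Jordan types as in $GL(n,q)$. Moreover, each centralizer order, including the group order, is $(-1)^n$ times the corresponding polynomial for $GL(n,q)$ evaluated at $-q$. So, for each parity of $q$, the unitary $I_n$ is obtained from the linear one by replacing $q$ with $-q$. The two identities just proved are identities of rational functions, since each holds for infinitely many $q$. They therefore survive this substitution. $\square$

**Corollary** ([FV, Theorems 3.4 and 3.6, Corollaries 4.5 and 4.10]). *Every real-valued irreducible character of $GL(n,q)$ has indicator $1$. For $U(n,q)$, the sum of the degrees of the irreducible characters with indicator $\pm1$ is*

$$\frac{D_n}{2}\,[u^n]\Bigl(A(u)\pm(-1)^{\binom n2}J(u)\Bigr).$$

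*Proof.* By the Frobenius–Schur formula, $I_n$ is the degree sum for indicator $1$ minus the degree sum for indicator $-1$. These two sums are therefore $(R_n\pm I_n)/2$, which gives the unitary formula. For $\epsilon=1$ we have $A=J$ and $D_n=\psi_n$, so $R_n=I_n$ and no character has indicator $-1$. $\square$

**Remark.** The Hall–Littlewood expansions in [FV, Theorems 4.6 and 4.11] are deduced there from (7) and known Hall–Littlewood identities, chiefly Warnaar's [Wr, Theorem 1.1]. That deduction is a substitution of variables, and it applies unchanged.

## Appendix: proof of (C)

This is the known construction of RSK by a local rule, due to Fomin [F] and Gessel [G].

Write $\mu\prec\alpha$ if $\alpha_1\ge\mu_1\ge\alpha_2\ge\mu_2\ge\cdots$. A tableau with entries at most $N$ is a chain $\emptyset=\alpha^0\prec\alpha^1\prec\dots\prec\alpha^N$, where $\alpha^i$ is the shape occupied by the entries at most $i$.

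Fix partitions $\alpha,\beta$, and let $L_k$ be the interval $[\max(\alpha_{k+1},\beta_{k+1}),\,\min(\alpha_k,\beta_k)]$. The condition $\mu\prec\alpha,\beta$ says that $\mu_k\in L_k$ for all $k\ge1$. The condition $\alpha,\beta\prec\nu$ says that $\nu_1\ge\max(\alpha_1,\beta_1)$ and $\nu_{k+1}\in L_k$ for all $k\ge1$. Reflecting each interval, set

$$\nu_1=\max(\alpha_1,\beta_1)+m,\qquad \nu_{k+1}=\max(\alpha_{k+1},\beta_{k+1})+\min(\alpha_k,\beta_k)-\mu_k.$$

This is a bijection from pairs $(\mu,m)$ with $\mu\prec\alpha,\beta$ and $m\ge0$ to partitions $\nu\succ\alpha,\beta$. It is symmetric in $\alpha$ and $\beta$, and it satisfies

$$|\nu|+|\mu|=|\alpha|+|\beta|+m.\tag{8}$$

Put $c(\mu)=\mu_1-\mu_2+\mu_3-\cdots$. If $\alpha=\beta$, the rule also gives

$$c(\nu)=c(\mu)+m.\tag{9}$$

Given an $N\times N$ matrix $M$, set $\pi^{i,0}=\pi^{0,j}=\emptyset$. Define $\pi^{i,j}=\nu$ recursively by applying the rule to

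$$(\mu,\alpha,\beta,m)=\bigl(\pi^{i-1,j-1},\ \pi^{i-1,j},\ \pi^{i,j-1},\ M(i,j)\bigr).$$

The chains $T=(\pi^{i,N})_i$ and $T'=(\pi^{N,j})_j$ are tableaux of equal shape. Conversely, the rule can be run backwards from any such pair. The resulting $\pi^{0,j}$ and $\pi^{i,0}$ are empty, because they are contained in $\pi^{0,N}$ and $\pi^{N,0}$. So $M\mapsto(T,T')$ is a bijection.

By (8), $|\pi^{i,j}|$ is the sum of the upper left $i\times j$ block of $M$. This gives (C1). It also shows that adding zero rows and columns to $M$ does not change $(T,T')$, so the choice of $N$ is immaterial. The symmetry of the rule gives (C2). If $M$ is symmetric, then $\pi^{i,j}=\pi^{j,i}$, and (9) shows that the final shape $\mu=\pi^{N,N}$ has $c(\mu)=\operatorname{tr}M$. Hence

$$\sum_{i<j}M(i,j)=\tfrac12\bigl(|\mu|-c(\mu)\bigr)=\mu_2+\mu_4+\cdots,$$

which is (C3). $\square$
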